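\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hT}{\hat T}
\newcommand{\bphi}{\bar\phi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classifying symplectic toric orbifolds by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman and Tolman showed that compact symplectic toric orbifolds correspond
to simple rational polytopes whose facets carry positive integer weights.

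We give an elementary proof of their theorem. Convexity, uniqueness and
existence each hold over small boxes in the target of the moment map, and each
passes from the two halves of a box to the whole box. The only result quoted
from symplectic geometry is the equivariant Darboux theorem for manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short, self-contained proof of a theorem of
Lerman and Tolman \cite{LT1,LT2}.

\begin{theorem*}
The moment polytope, with the orders of the structure groups marked on its
facets, is a complete invariant of a compact symplectic toric orbifold. All
simple rational polytopes and all markings occur.
\end{theorem*}

The case of manifolds is due to Delzant \cite{D}. After establishing a local
normal form, Lerman and Tolman use a different tool for each global assertion.
Convexity comes from Morse theory on orbifolds, and existence from symplectic
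reduction. Uniqueness, which they proved jointly with Woodward, comes from
sheaf cohomology and two smoothness theorems, one for orbit preserving
diffeomorphisms \cite[Theorem~3.1]{HS} and one for functions of the moment map
\cite{L}. For manifolds there are other routes. Convexity follows from a local
to global principle based on shortest paths \cite{CDM,HNP,BK}. Meinrenken
\cite{M} and Karshon and Lerman \cite{KL} obtain uniqueness by exhibiting a
toric manifold as a symplectic cut of a principal torus bundle, and then
classifying the bundles.

Here all three global assertions come from one observation: a property which
holds for small boxes, and which holds for a box whenever it holds for both
halves, holds for every box. Thus we only ever glue two pieces, and they
overlap in a convex set. No Morse theory, sheaf cohomology, reduction, cutting
or classification of bundles is needed. The first smoothness theorem is
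replaced by the divided difference \eqref{divided}. The second is not needed,
because we cut off Hamiltonians on the orbifold itself and never give the orbit
space a smooth structure. The method can be seen in the lowest dimension.

\begin{example}
Take an interval whose ends have weights $r$ and $s$, and cover it by two
overlapping subintervals. Over these lie discs in $\C/(\Z/r\Z)$ and
$\C/(\Z/s\Z)$, and gluing them along an annulus gives an orbifold with the
given data. Between any two such orbifolds there are isomorphisms over the two
subintervals. On the annulus these differ by a twist
$(p,\theta)\mapsto(p,\theta+H'(p))$, and multiplying $H$ by a cut-off function
lets us pass from one isomorphism to the other.
\end{example}

Let us fix the terminology. Throughout, $T=\ft/\ell$ is a torus of dimension
$n$. A \emph{moment map} for an action of $T$ on a symplectic orbifold
$(M,\omega)$ is an invariant map $\phi\colon M\to\ft^*$ with
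$\iota(\xi_M)\omega=-d\langle\phi,\xi\rangle$ for all $\xi\in\ft$. We call
$(M,\omega,\phi)$ a \emph{toric space} if $M$ is connected and of dimension
$2n$ and the action is effective. A \emph{symplectic toric orbifold} is a
compact toric space.

An $n$ dimensional convex polytope in $\ft^*$ is \emph{rational} if each facet
has a normal vector in $\ell$, and \emph{simple} if each vertex lies on exactly
$n$ facets. A \emph{weighted polytope} is a simple rational polytope together
with a positive integer, the weight, for each facet. An \emph{open facet} is
the relative interior of a facet. In full, the theorem reads as follows.

\begin{theorem}[Lerman--Tolman]\label{main}\
\begin{enumerate}
\item The moment image $\Delta$ of a symplectic toric orbifold is a simple
rational polytope. For each open facet there is a positive integer $m$ such
that all points over it have structure group $\Z/m\Z$. These integers make
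$\Delta$ a weighted polytope.
\item Let $M$ and $M'$ be symplectic toric orbifolds for tori $T$ and $T'$,
with weighted polytopes $\Delta$ and $\Delta'$, and let $A\colon T\to T'$ be an
isomorphism. There is an $A$-equivariant symplectomorphism $M\to M'$ if and
only if $A^*\Delta'$, with its weights, is a translate of $\Delta$.
\item Each weighted polytope arises in this way from some symplectic toric
orbifold.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $A$ to be the identity in (2) gives the classification up to translation
in \cite{LT2}. Letting $A$ range over $\operatorname{SL}(\ell)$ gives the
equivalence of polytopes used in \cite{LT1}. Those papers also construct
K\"ahler structures and prove convexity for torus actions which are not toric.
These results are not part of the classification, and we do not reprove them.
\end{remark}

\medskip
\noindent{\sc Sources of the ideas.}
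The local models, and the fact that automorphisms are generated by invariant
Hamiltonians, are in \cite{LT1}, where it is also remarked that existence can
be obtained from the local models by a cohomological argument. Deducing
convexity of moment images from local convexity is the idea of \cite{CDM}, in
the tradition of Tietze and Nakajima. Formula \eqref{divided} is a form of
Hadamard's lemma. Karshon and Kuroki \cite[Section~6]{KK} use that lemma,
together with Whitney's theorem on even functions, for the same purpose on
manifolds, and credit the trick to Bredon. Subdividing boxes and gluing across
walls is a classical method of complex analysis which goes back to Cousin
\cite{C}.

\section{Torus actions on orbifolds}

This section collects our conventions and two preliminary facts.

Orbifolds are taken in the sense of Satake \cite{S}, as in \cite{LT1}. Thus $M$
is a Hausdorff space covered by compatible charts $\varphi\colon\tilde U\to M$.
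Each chart identifies an open subset of $M$ with $\tilde U/\Gamma$, where
$\Gamma$ is a finite group whose nontrivial elements have fixed sets of
codimension at least two. The chart is \emph{centered} at $x$ if
$\varphi^{-1}(x)$ is a single point, and then $\Gamma$ is the \emph{structure
group} of $x$. The points with trivial structure group form a dense open
manifold, which is connected if $M$ is. Smooth maps lift locally to smooth maps
of charts. A diffeomorphism is a homeomorphism which lifts locally to
diffeomorphisms of charts; it preserves structure groups.

If $T$ acts on $M$, each $\xi\in\ft$ gives a vector field $\tilde\xi$ on each
chart, whose flow covers the action of $\exp(s\xi)$. Averaging gives an
invariant Riemannian metric. If the action is symplectic, the usual polar
decomposition makes this metric compatible with $\omega$.

\begin{lemma}\label{rigid}
Let $T$ act effectively on a connected orbifold. If $t\in T$ fixes a nonempty
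open set pointwise, then $t=1$.
\end{lemma}

\begin{proof}
The element $t$ acts by an isometry on the connected manifold of points with
trivial structure group. An isometry of a connected manifold which is the
identity on a nonempty open set is the identity. By density, $t$ acts trivially
on $M$.
\end{proof}

We quote the equivariant Darboux theorem in the following form; see \cite{W}
and \cite[Section~22]{GS}.

\begin{theorem}\label{darboux}
Let a compact Lie group act on a manifold $Y$, and let $Z$ be a compact
invariant submanifold. Let $\omega_0$ and $\omega_1$ be invariant symplectic
forms defined near $Z$ which agree on $T_zY$ for every $z\in Z$. Then there is
an equivariant diffeomorphism between invariant neighborhoods of $Z$ which
fixes $Z$ pointwise and pulls $\omega_1$ back to $\omega_0$.
\end{theorem}

From now on, an \emph{isomorphism} is an equivariant symplectomorphism which
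preserves moment maps. For $U\subset\ft^*$ we write $M|_U=\phi^{-1}(U)$, and
call it the part of $M$ \emph{over} $U$.

\section{Local normal forms}

In this section we describe a toric space near an orbit. We first pull the
symplectic form back to a manifold, so that no slice theorem or Darboux theorem
for orbifolds is required.

A model is specified by a point $a\in\ft^*$, an integer $0\le k\le n$, and
vectors $v_1,\dots,v_n\in\ell$ which form a basis of $\ft$. Let
$\hT=\ft/\sum\Z v_j$, and let $\Lambda=\ell/\sum\Z v_j$ be the finite kernel of
$\hT\to T$. Let
\[
Y=\C^k\times(\R\times\R/\Z)^{n-k},
\]
with coordinates $z_j$ for $j\le k$ and $(p_j,\theta_j)$ for $j>k$, and with
origin $o$. For $j\le k$ put $p_j=\pi|z_j|^2$ and
$z_j=|z_j|e^{2\pi i\theta_j}$. The standard symplectic form is then
$\omega_Y=\sum_{j=1}^n dp_j\wedge d\theta_j$. Let $\exp(sv_j)\in\hT$ act by
adding $s$ to $\theta_j$. This action has the proper moment map $\phi_Y$ given
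by $\langle\phi_Y-a,v_j\rangle=p_j$. The \emph{model} is the toric space
$X=Y/\Lambda$. It has the following properties.

\begin{enumerate}
\item[(M1)] The moment map induces a homeomorphism from $X/T=Y/\hT$ to the cone
\[
C=\{\alpha\in\ft^*\mid\langle\alpha-a,v_j\rangle\ge0\text{ for }j\le k\}.
\]
\item[(M2)] Over the interior of $C$, that is, where $z_1\cdots z_k\ne0$, the
torus $\hT$ acts freely on $Y$, the torus $T$ acts freely on $X$, and
$(p,\theta)$ are coordinates. For a connected open set $D\subset Y$, the part
$D^\circ$ over the interior is connected and dense in $D$, since its complement
is a finite union of closed submanifolds of codimension two.
\item[(M3)] Over the $j$th open facet of $C$, the stabilizer in $\hT$ of a
point of $Y$ is $\R v_j/\Z v_j$. The structure group of $X$ there is the
stabilizer in $\Lambda$, namely $(\ell\cap\R v_j)/\Z v_j$. This is $\Z/m_j\Z$,
where $v_j$ is $m_j$ times the primitive inward normal.
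\end{enumerate}

\begin{proposition}\label{normal}
Let $x$ be a point of a toric space $M$, and let $a=\phi(x)$. There are
linearly independent $v_1,\dots,v_k\in\ell$ with the following property. For
every completion to a basis of $\ft$ by vectors of $\ell$, an invariant open
neighborhood of $x$ is isomorphic to the part $X|_B$ of the resulting model
over some open ball $B$ centered at $a$.
\end{proposition}

\begin{proof}
\emph{Step 1: the vectors.}
Choose an invariant compatible metric. Using exponential coordinates, take a
chart $\varphi$ centered at $x$ whose domain is a ball about $0$ in the tangent
space $V$, which is Hermitian. Put
\[
\fh=\{\xi\in\ft\mid\tilde\xi(0)=0\},\qquad k=\dim\fh,\qquad
O=\{\tilde\xi(0)\mid\xi\in\ft\}.
\]
The space $O$ has dimension $n-k$, and it is isotropic because $\phi$ is
invariant. So there is an orthogonal splitting $V=W\oplus iO\oplus O$, where
$W$ is a complex subspace of complex dimension $k$.

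For $\xi\in\fh$ the flow of $\tilde\xi$ fixes $0$ and preserves the metric and
$\omega$, so it is linear and unitary. It commutes with the other flows, so it
fixes $O$, and hence $iO$, pointwise. Thus $\fh$ acts on $W$ by commuting
skew-Hermitian operators, and this action is faithful by Lemma~\ref{rigid}.
Diagonalize it in unitary coordinates $z_1,\dots,z_k$. Since $\dim\fh=k$, we
obtain all the diagonal skew-Hermitian matrices. Let $v_j\in\fh$ be the element
whose flow multiplies $z_j$ by $e^{2\pi is}$ and fixes the other coordinates.
Then $\exp v_j$ acts trivially near $x$, so $v_j\in\ell$ by Lemma~\ref{rigid}.

\emph{Step 2: a symplectic map from $Y$.}
Let $v_{k+1},\dots,v_n\in\ell$ complete the basis. The vectors $\tilde v_j(0)$
with $j>k$ form a basis of $O$, so the functions
$p_j=\omega(\,\cdot\,,\tilde v_j(0))$ are linear coordinates on $iO$. Regarding
$(z,p)$ as a point of $W\oplus iO$, define
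\[
F(z,p,\theta)=\exp\Big(\sum_{j>k}\theta_jv_j\Big)\cdot\varphi(z,p).
\]
This is a smooth $\hT$-equivariant map to $M$ from a neighborhood of the orbit
$Z=\hT\cdot o=\phi_Y^{-1}(a)$ in $Y$. Near $o$ the flows of the $\tilde v_j$
lift $F$ to the chart. The derivative of this lift at $o$ is the identity in
$(z,p)$ and sends $\partial/\partial\theta_j$ to $\tilde v_j(0)$, so it is
symplectic. Hence $F^*\omega=\omega_Y$ at $o$, and by invariance at every point
of $Z$. After composing $F$ with the diffeomorphism of Theorem~\ref{darboux},
we may assume that $F^*\omega=\omega_Y$ on $Y|_B$ for a small ball $B$ centered
at $a$. Then $\phi\circ F=\phi_Y$, since both are moment maps on the connected
manifold $Y|_B$ and they agree at $o$.

\emph{Step 3: injectivity.}
As $F^*\omega$ is nondegenerate, the lifts of $F$ to charts are local
diffeomorphisms. In particular, $F$ is open and has discrete fibers. By
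equivariance it induces a map $X|_B\to M$, and it remains to show that this map
is injective.

Suppose that $F(y)=F(y')$. Lift $F$, near $y$ and near $y'$, to one chart
centered at this point, and compose the first lift with the inverse of the
second. We get a smooth map $g\colon D\to Y|_B$, on a connected open
neighborhood $D$ of $y$, with $g(y)=y'$ and $F\circ g=F$. It preserves
$\phi_Y$, so on $D^\circ$ we have $g(u)=t(u)\cdot u$ for a continuous map
$t\colon D^\circ\to\hT$. The element $t(u)$ lies in the stabilizer of $F(u)$.
This stabilizer is finite, because acting on $u$ embeds it in a fiber of $F$.
So $t$ takes values in the countable set of elements of finite order, and since
$D^\circ$ is connected, $t$ is constant. This constant fixes the open set
$F(D^\circ)$ pointwise, so it lies in $\Lambda$ by Lemma~\ref{rigid}. By
continuity, $y'=t\cdot y$.
\end{proof}

\section{Bisection}

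This section contains the one principle that we use to pass from local
statements to global ones.

Fix linear coordinates on $\ft^*$. A \emph{box} is a product of $n$ compact
intervals, some of which may be points. If a box $K$ is not a point, we bisect
its first longest side by a hyperplane $\{\lambda=0\}$, where $\lambda$ is a
coordinate minus a constant. This gives two \emph{halves}
$K_\pm=K\cap\{\pm\lambda\ge0\}$, which meet in a box $K_0$, the \emph{wall}.
Let $K^\eps$ be the open $\eps$-neighborhood of $K$ in the maximum norm. It is
convex, and
\[
K_-^\eps=K^\eps\cap\{\lambda<\eps\},\qquad
K_+^\eps=K^\eps\cap\{\lambda>-\eps\},\qquad
K_0^\eps=K_-^\eps\cap K_+^\eps.
\]

\begin{lemma}\label{bisect}
Suppose that certain boxes in an open set $U\subset\ft^*$ are called good, and
that
\begin{enumerate}
\item[(a)] each point of $U$ has a neighborhood in which all boxes are good;
\item[(b)] a box in $U$ is good if both of its halves are good.
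\end{enumerate}
Then all boxes in $U$ are good.
\end{lemma}

\begin{proof}
A bad box is not a point, by (a), and has a bad half, by (b). Repeating this
gives nested bad boxes which shrink to a point of $U$, contrary to (a).
\end{proof}

\section{Convexity}

Our first application of Lemma~\ref{bisect} gives part (1) of
Theorem~\ref{main}, and shows that the fibers of the moment map are single
orbits.

\begin{theorem}\label{convex}
Let $M$ be a symplectic toric orbifold. Then $\Delta=\phi(M)$ is a simple
rational polytope, and $\phi$ induces a homeomorphism $M/T\to\Delta$. The
structure groups over each open facet are cyclic and all have the same order.
\end{theorem}

\begin{proof}
The space $Q=M/T$ is compact, connected and Hausdorff. Let
$\bphi\colon Q\to\ft^*$ be the induced map. By Proposition~\ref{normal} and
(M1), each $q\in Q$ has an open neighborhood $N_q$ which $\bphi$ maps
homeomorphically onto $C_q\cap B_q$. Here $C_q$ is a cone with apex $\bphi(q)$,
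and $B_q$ is a ball centered there, which may be taken as small as we like.

Call a compact set $S\subset Q$ a \emph{sheet} if $\bphi$ maps it injectively,
hence homeomorphically, onto a convex set. Then
\begin{equation}\label{cone}
\bphi(S)\subset C_q\qquad\text{for every }q\in S.
\end{equation}
Indeed, a segment in $\bphi(S)$ starting at $\bphi(q)$ lifts to a path in $S$
starting at $q$. An initial piece of the segment therefore lies in the cone
$C_q$, and so all of it does.

Call a box $K$ good if $\bphi^{-1}(K)$ is a finite disjoint union of sheets.
These sheets are then its connected components. We check the hypotheses of
Lemma~\ref{bisect}.

(a) The fiber over a point $a\in\ft^*$ is compact and discrete, hence finite.
Choose the neighborhoods $N_q$ of its points to be disjoint. By compactness
they cover $\bphi^{-1}(B)$ for some ball $B$ about $a$, which we take inside
each of the corresponding balls $B_q$. For a box $K\subset B$, the sets
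$N_q\cap\bphi^{-1}(K)\cong C_q\cap K$ are the required sheets.

(b) Suppose that $K_-$ and $K_+$ are good. The part of a sheet over the wall is
connected, being homeomorphic to a convex set. So if components $S_-$ over
$K_-$ and $S_+$ over $K_+$ meet, they have the same part $S_0$ over the wall,
and neither meets any other component. It is therefore enough to show that
$S_-\cup S_+$ is a sheet. The map $\bphi$ is injective on it, because a point
of $S_-$ and a point of $S_+$ with the same image both lie in $S_0$.

For convexity, take $a_\pm\in\bphi(S_\pm)$, and let $c$ be a point of the
segment $[a_-,a_+]$ on the wall. Choose $q\in S_0$ so that $b=\bphi(q)$ is as
close to $c$ as possible. By \eqref{cone}, $C_q$ contains $a_-$ and $a_+$, and
hence $c$. So an initial piece of the segment $[b,c]$ lifts to a path in $N_q$
starting at $q$. This path lies over the wall, so it stays in the component
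$S_-$, and thus in $S_0$. By the choice of $q$ we must have $c=b$. Hence
$[a_\pm,c]\subset\bphi(S_\pm)$, and $S_-\cup S_+$ is a sheet.

Thus a box containing $\Delta$ is good, and $Q$, being connected, is a single
sheet. So $\Delta$ is convex and $\bphi\colon Q\to\Delta$ is a homeomorphism.
By \eqref{cone} we have $\Delta\subset C_q$ and $\Delta\cap B_q=C_q\cap B_q$
for all $q$. Cover $\Delta$ by finitely many of the $B_q$. Then $\Delta$ is
open and closed in the intersection of the corresponding cones, which is
convex, so it equals that intersection. Each cone is defined by linearly
independent vectors of $\ell$, so $\Delta$ is an $n$ dimensional simple
rational polytope. Finally, by (M3) the structure groups over an open facet are
cyclic, and their order is a locally constant function on that connected set.
\end{proof}

\section{Gluing isomorphisms}

In this section we prove part (2) of Theorem~\ref{main}. Fix a weighted
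polytope $\Delta$. We first show that $\Delta$ determines the orbifold over
small sets. We then show that an automorphism over a convex set can be cut off,
which allows us to join isomorphisms over the two halves of a box.

\begin{definition}
Let $U\subset\ft^*$ be open and convex. A toric space $M$ \emph{realizes
$\Delta$ over $U$} if $\phi$ induces a homeomorphism $M/T\to\Delta\cap U$, and
the order of the structure groups over each open facet is the weight of that
facet. If $\Delta\cap U$ is empty, the empty orbifold counts as the
realization.
\end{definition}

In this case $M|_{U'}$ realizes $\Delta$ over $U'$ for each convex open
$U'\subset U$. By Theorem~\ref{convex}, a symplectic toric orbifold realizes
its weighted polytope over $\ft^*$.

For $a\in\Delta$, let $v_1,\dots,v_k$ be the primitive inward normals of the
facets through $a$, each multiplied by its weight. They are linearly
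independent because $\Delta$ is simple. Fix a completion to a basis by vectors
of $\ell$, and let $X_a$ be the resulting model.

\begin{lemma}\label{local}
For all small balls $B$ centered at $a\in\Delta$, the space $X_a|_B$ realizes
$\Delta$ over $B$. If $M$ realizes $\Delta$ over a neighborhood of $a$, then
$M|_B\cong X_a|_B$ for all small $B$.
\end{lemma}

\begin{proof}
The first claim follows from (M1) and (M3). For the second, apply
Proposition~\ref{normal} at a point over $a$. As $\phi$ identifies $M/T$ with
an open subset of $\Delta$, the neighborhood obtained contains $M|_B$ for small
$B$. So $M|_B\cong X|_B$, and the cone of $X$ agrees with $\Delta$ in $B$. By
(M3), the vectors $v_1,\dots,v_k$ of the proposition are, up to order, those of
$X_a$. We are free to use the same completion.
\end{proof}

In the next two lemmas $M$ realizes $\Delta$ over $U$, and $\psi$ is an
automorphism of $M$. We write $M^\circ$ for the dense open part of $M$ over the
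interior of $\Delta$.

\begin{lemma}\label{gauge}
There is a smooth invariant map $\xi\colon M\to\ft$ such that
$\psi(x)=\exp(\xi(x))\cdot x$ for all $x\in M$.
\end{lemma}

\begin{proof}
Since $\psi$ preserves $\phi$, it preserves each orbit. So on $M^\circ$, where
the action is free, $\psi(x)=h(x)\cdot x$ for a unique smooth map
$h\colon M^\circ\to T$. It is invariant because $\psi$ is equivariant.

We claim that $h$ extends smoothly to $M$. By invariance and
Lemma~\ref{local}, it suffices to check this near the image of $o$ in a model.
On a small coordinate ball $D\subset Y$ about $o$, lift $\psi$ to a smooth map
$\tilde\psi\colon D\to Y$. On $D^\circ$ we have
$\tilde\psi(y)=\hat h(y)\cdot y$, where $\hat h\colon D^\circ\to\hT$ is a
smooth lift of $h$. Use the basis $v_1,\dots,v_n$ to write $\hT$ as a product
of circles. For $j>k$, the $j$th component of $\hat h$ is
$\theta_j\circ\tilde\psi-\theta_j$, which is smooth on $D$.

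For $j\le k$, regard the component $\hat h_j$ as a complex number of modulus
one. The function $w=z_j\circ\tilde\psi$ is smooth on $D$ and equals
$\hat h_jz_j$ on $D^\circ$. Since $h$ is invariant and $\Lambda$ is finite,
$\hat h$ does not change when $z_j$ is rotated. In particular, it does not
change when $z_j=r+is$ is replaced by $r-is$. Suppressing the other variables,
we find at points of $D^\circ$ with $s\ne0$ that
\begin{equation}\label{divided}
\hat h_j=\frac{w(r+is)-w(r-is)}{2is}
=\frac1{2i}\int_{-1}^{1}\frac{\partial w}{\partial s}(r+i\tau s)\,d\tau .
\end{equation}
The right side is smooth on all of $D$, and has modulus one by continuity. This
proves the claim.

By density the extension is invariant, and $\psi(x)=h(x)\cdot x$ everywhere.
Now $h$ descends to a continuous map from the convex set $\Delta\cap U$ to $T$,
which lifts through the covering $\exp\colon\ft\to T$. Let $\xi$ be the
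pullback of the lift to $M$. It is smooth because $\exp\circ\,\xi=h$ is smooth.
\end{proof}

\begin{lemma}\label{cutoff}
For each smooth function $\rho\colon\ft^*\to\R$ there is an automorphism
$\psi'$ of $M$ which is the identity over every open set where $\rho=0$, and
equals $\psi$ over every open set where $\rho=1$.
\end{lemma}

\begin{proof}
For any smooth invariant $\eta\colon M\to\ft$, the map
$\psi_\eta(x)=\exp(\eta(x))\cdot x$ is equivariant, preserves $\phi$, and has
the smooth inverse $\psi_{-\eta}$. In the coordinates of (M2), with
$\eta=\sum\eta_jv_j$, it adds $\eta_j$ to $\theta_j$ and so adds
$\sum dp_j\wedge d\eta_j$ to $\omega$. By density,
\begin{equation}\label{pullback}
\psi_\eta^*\omega=\omega-d\langle d\phi,\eta\rangle\qquad\text{on }M.
\end{equation}

Write $\psi=\psi_\xi$ as in Lemma~\ref{gauge}. By \eqref{pullback}, the smooth
one-form $\beta=\langle d\phi,\xi\rangle$ is closed. On $M^\circ$ it is the
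pullback of a closed form on the convex open set $\phi(M^\circ)$, so
$\beta=dH$ there for an invariant function $H$. On a ball $D$ as above, $\beta$
has a smooth primitive, which differs from $H$ by a constant on the connected
set $D^\circ$. Hence $H$ extends to a smooth invariant function on $M$.

The differential of $\rho$ at a point of $\ft^*$ is an element of $\ft$, so we
may put
\[
\eta=(\rho\circ\phi)\,\xi+H\,(d\rho\circ\phi).
\]
Then $\langle d\phi,\eta\rangle=d\big((\rho\circ\phi)H\big)$, so
$\psi'=\psi_\eta$ is an automorphism by \eqref{pullback}. Over an open set
where $\rho=0$ we have $\eta=0$, and over one where $\rho=1$ we have
$\eta=\xi$.
\end{proof}

\begin{proposition}\label{unique}
Let $M$ and $M'$ realize $\Delta$ over $U$, and let $K\subset U$ be a box. Then
$M$ and $M'$ are isomorphic over $K^\eps$ for all small $\eps>0$.
\end{proposition}

\begin{proof}
Call $K$ good if the conclusion holds. Hypothesis (a) of Lemma~\ref{bisect}
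follows from Lemma~\ref{local} at points of $\Delta$, and is trivial at other
points.

For (b), take isomorphisms $f_\pm$ from $M$ to $M'$ over $K_\pm^\eps$. Then
$\psi=f_-^{-1}\circ f_+$ is an automorphism of $M$ over the convex set
$K_0^\eps$. Choose $\rho$ equal to $0$ where $\lambda<-\eps/2$ and to $1$ where
$\lambda>\eps/2$, and let $\psi'$ be given by Lemma~\ref{cutoff}. Over
$K^\eps$, set
\[
f=\begin{cases}
f_-&\text{where }\lambda<-\eps/2,\\
f_-\circ\psi'&\text{where }|\lambda|<\eps,\\
f_+&\text{where }\lambda>\eps/2.
\end{cases}
\]
These isomorphisms agree on the overlaps, so $f$ is an isomorphism over
$K^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $T$ act on $M'$ through $A$. The moment map becomes $A^*\phi'$, so we may
assume that $T=T'$ and that $A$ is the identity. An equivariant
symplectomorphism preserves structure groups, and preserves moment maps up to a
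constant. So if one exists, the weighted polytopes are translates. Conversely,
if they are translates, add a constant to $\phi'$ to make them equal, and apply
Proposition~\ref{unique} with $U=\ft^*$ to a box containing $\Delta$.
\end{proof}

\section{Existence}

It remains to produce an orbifold from a weighted polytope $\Delta$. No further
computation is needed, because uniqueness supplies the gluing maps.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Call a box $K$ good if $\Delta$ has a realization over $K^\eps$ for some
$\eps>0$. Hypothesis (a) of Lemma~\ref{bisect} follows from Lemma~\ref{local}
at points of $\Delta$, and is trivial at other points.

For (b), let $M_\pm$ realize $\Delta$ over $K_\pm^\eps$. Apply
Proposition~\ref{unique} to their parts over $K_0^\eps$ and to the box $K_0$.
After decreasing $\eps$ and restricting $M_\pm$ accordingly, we obtain an
isomorphism between these parts. Glue $M_-$ to $M_+$ along it. The actions,
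symplectic forms and moment maps match, and in the resulting space the part
over $K_\pm^\eps$ is $M_\pm$. This space is Hausdorff: two points with
different moment images are separated by the moment map, and two points with
the same image lie together in $M_-$ or in $M_+$. Its orbit space maps
homeomorphically to $\Delta\cap K^\eps$, since this is so over each of the open
sets $K_\pm^\eps$. Thus it realizes $\Delta$ over $K^\eps$.

Hence a box containing $\Delta$ is good, and we obtain a toric space $M$ with
$M/T\cong\Delta$ and with the prescribed structure groups. Since $T$ and
$\Delta$ are compact, so is $M$.
\end{proof}

\end{document}
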